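\documentclass[10pt,a4paper]{amsart}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\bl}{bl}
\newcommand{\ttw}{\widetilde{t}}
\newcommand{\zh}{\widetilde{\zeta}^{\,1/2}}
\newcommand{\bll}{\boldsymbol{\ell}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Galois descent for M$t$V's by telescoping]{A telescoping proof of the explicit Galois descent \\ for multiple $t$-values of maximal height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula of Charlton, Hoffman and Sato which writes a multiple $t$-value of maximal height in terms of multiple zeta values. The proof works directly with the defining series, and replaces the theory of iterated beta integrals by two identities for a finite product. The same argument yields their convolution formula.
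\end{abstract}

\maketitle

\section{Introduction}

The nested sums
\[
  \zeta(k_1,\ldots,k_d;x) \coloneqq \sum_{0<m_1<\cdots<m_d} \frac{1}{(m_1+x)^{k_1}\cdots(m_d+x)^{k_d}}
\]
converge for real $x>-1$ and positive integers $k_1,\ldots,k_d$ with $k_d\geq2$. The index $\Bbbk=(k_1,\ldots,k_d)$ has \emph{weight} $k_1+\cdots+k_d$ and \emph{depth} $d$, and it has \emph{maximal height} if every $k_i\geq2$. At $x=0$ these sums are the \emph{multiple zeta values} (MZV's) $\zeta(\Bbbk)\coloneqq\zeta(\Bbbk;0)$. Summing instead over $0<m_1\leq\cdots\leq m_d$, still at $x=0$, gives the \emph{multiple zeta-star values} $\zeta^\star(\Bbbk)$. Summing over odd denominators gives Hoffman's \emph{multiple $t$-values} (M$t$V's) \cite{Hoffman},
\[
  t(k_1,\ldots,k_d)\coloneqq\sum_{0<m_1<\cdots<m_d}\frac{1}{(2m_1-1)^{k_1}\cdots(2m_d-1)^{k_d}}\,.
\]
Each of these sums is $1$ for the empty index $\varnothing$.

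An M$t$V is a combination of alternating MZV's, and may involve constants such as $\log 2$. Murakami discovered that in maximal height the alternating values are not needed.

\begin{Thm}[Murakami, Theorem 1, \cite{Murakami}]\label{thm:murakami}
Every M$t$V of maximal height lies in the $\mathbb{Q}$-span of the MZV's.
\end{Thm}

Murakami's proof is motivic. It applies the descent criterion of Glanois \cite{Glanois}, and does not produce a formula. A formula was found by Charlton, Hoffman and Sato \cite{CHS}. Their proof converts the series to iterated beta integrals, applies the translation invariance theorem of Hirose and Sato \cite{HiroseSato}, and evaluates the resulting integral by deforming its path and splitting it at tangential basepoints. This gives a convolution identity, which they invert using the stuffle antipode. Here we obtain both the identity and its inverse from a first-order difference equation in $x$. No integrals appear, and no relation among MZV's is assumed.

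\medskip
The statements use two pieces of notation, which we take from \cite{CHS}.

\subsection*{Rescaled values}
Put
\begin{align*}
  \ttw(k_1,\ldots,k_d)&\coloneqq 2^{k_1+\cdots+k_d}\,t(k_1,\ldots,k_d)=\zeta(k_1,\ldots,k_d;-\tfrac12)\,,\\
  \zh(\ell_1,\ldots,\ell_r)&\coloneqq\sum_{0<m_1\leq\cdots\leq m_r}\frac{2^{\#\{m_1,\ldots,m_r\}}}{m_1^{\ell_1}\cdots m_r^{\ell_r}}\qquad(\ell_r\geq2)\,,
\end{align*}
where $\#$ counts distinct values. The second sum is $2^r$ times Yamamoto's interpolated MZV \cite{Yamamoto} at the parameter $\frac12$. Sorting its terms by which $m_i$ coincide writes it as an integer combination of MZV's.

\subsection*{Block decomposition}
Given a non-empty index $\Bbbk=(k_1,\ldots,k_d)$, cut the binary word
\[
  0^{k_1-1}1\;0^{k_2-1}1\;\cdots\;0^{k_d-1}1
\]
between every two equal adjacent letters. The \emph{block decomposition} $\bl(\Bbbk)$ lists the lengths of the pieces (cf.\ \cite{Charlton}). For example, $(2,3,4)$ gives $010\,|\,010\,|\,0\,|\,01$, so $\bl(2,3,4)=(3,3,1,2)$.

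Appending an entry $k\geq2$ to the index appends $0^{k-1}1$ to the word. Writing $\{1\}^n$ for $n$ copies of $1$, and $\bl(\Bbbk)=(\bll,\ell)$ with last entry $\ell$, we read off
\begin{equation}\label{eqn:bl}
  \bl(k)=(\{1\}^{k-2},2)\,,\qquad
  \bl(\Bbbk,k)=\begin{cases}
    (\bll,\ell+2) & \text{if $k=2$,}\\
    (\bll,\ell+1,\{1\}^{k-3},2) & \text{if $k\geq3$.}
  \end{cases}
\end{equation}
In particular, the last entry of $\bl(\Bbbk)$ is at least $2$ when $\Bbbk$ has maximal height.

\medskip
We can now state the two results of \cite{CHS} to be proved. The second is the main theorem of that paper.

\begin{Thm}[Convolution formula, Theorem 1.2, \cite{CHS}]\label{thm:conv}
If $d\geq1$ and $(k_1,\ldots,k_d)$ has maximal height, then
\[
  -\zh(\bl(k_d,\ldots,k_1))=\sum_{i=0}^d(-1)^i\,\ttw(k_1,\ldots,k_i)\,\zeta^\star(k_d,\ldots,k_{i+1})\,.
\]
\end{Thm}

\begin{Thm}[Galois descent, Theorem 1.4, \cite{CHS}]\label{thm:desc}
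If $d\geq1$ and $(k_1,\ldots,k_d)$ has maximal height, then
\[
  \ttw(k_1,\ldots,k_d)=\zeta(k_1,\ldots,k_d)+\sum_{i=1}^d(-1)^{i-1}\,\zeta(k_{i+1},\ldots,k_d)\,\zh(\bl(k_i,\ldots,k_1))\,.
\]
\end{Thm}

Since a product of MZV's expands as a sum of MZV's, Theorem~\ref{thm:desc} implies Theorem~\ref{thm:murakami}.

\subsection*{Inserting a parameter}
The function $\zeta(\Bbbk;x)$ joins $\ttw(\Bbbk)$ at $x=-\frac12$ to $\zeta(\Bbbk)$ at $x=0$. We deform the zeta-half values along with it, so that they disappear at $x=0$. For $x\geq-\frac12$, define
\begin{equation}\label{eqn:def}
  c_m(x)\coloneqq\prod_{j=1}^m\frac{j-1-x}{j+x}\,,\qquad
  G(\ell_1,\ldots,\ell_r;x)\coloneqq\sum_{0<m_1\leq\cdots\leq m_r}\frac{2^{\#\{m_1,\ldots,m_r\}}}{m_1^{\ell_1}\cdots m_r^{\ell_r}}\,c_{m_r}(x)\,.
\end{equation}
Set $F(\varnothing;x)\coloneqq1$, and $F(\Bbbk;x)\coloneqq-G(\bl(\Bbbk);x)$ for non-empty $\Bbbk$ of maximal height. For every $m\geq1$ we have $c_m(-\frac12)=1$ and $c_m(0)=0$. Hence
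\begin{equation}\label{eqn:special}
  F(\Bbbk;-\tfrac12)=-\zh(\bl(\Bbbk))\,,\qquad F(\Bbbk;0)=0\qquad(\Bbbk\neq\varnothing)\,.
\end{equation}
Theorems~\ref{thm:conv} and~\ref{thm:desc} are therefore exactly the case $x=-\frac12$ of the following.

\begin{Thm}[One-parameter form]\label{thm:param}
If $d\geq0$, $(k_1,\ldots,k_d)$ has maximal height and $x\geq-\frac12$, then
\begin{align}
  F(k_d,\ldots,k_1;x)&=\sum_{i=0}^d(-1)^i\,\zeta(k_1,\ldots,k_i;x)\,\zeta^\star(k_d,\ldots,k_{i+1})\,,\label{eqn:conv}\\
  \zeta(k_1,\ldots,k_d;x)&=\sum_{i=0}^d(-1)^i\,F(k_i,\ldots,k_1;x)\,\zeta(k_{i+1},\ldots,k_d)\,.\label{eqn:desc}
\end{align}
\end{Thm}

The gain is that \eqref{eqn:desc} is trivial at $x=0$, and that its two sides change in the same way under $x\mapsto x-1$.

\begin{Rem}[Relation to earlier work]
For a positive integer $N$, one has $c_m(N)=(-1)^m\binom{N}{m}\big/\binom{N+m}{m}$. This weight, and the integer case of Lemma~\ref{lem:kernel}, come from the work of Hessami Pilehrood, Hessami Pilehrood and Tauraso on truncated zeta-star sums \cite[Lemma 2.1]{HPT}. Their method was extended by Linebarger and Zhao \cite{LZ}, and by Zhao \cite{Zhao} in the proof of the generalized two-one formula. At integers $x$, Proposition~\ref{prop:diff} is equivalent to the maximal height case of Zhao's binomial identity. Seki \cite{Seki} reports an unpublished proof of that identity by Yamamoto, using connected sums.

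Kaneko, Xu and Yamamoto \cite[\S4]{KXY} give \eqref{eqn:conv} and \eqref{eqn:desc} with $F$ replaced by the Kawashima function \cite{Kawashima}, which interpolates the truncated zeta-star sums. So Theorem~\ref{thm:param} says that Zhao's identity persists between the integers. Hirose and Sato \cite{HiroseSato} also derive Zhao's identity, and a theorem on Hurwitz-type series with a continuous parameter, from iterated beta integrals.

We therefore claim no priority for the interpolation as such. Our contribution is to recognize Theorems~\ref{thm:conv} and~\ref{thm:desc} as Zhao's identity at ``$N=-\frac12$'', and to reach this point by telescoping alone. None of the results cited in this remark is used in the proof.
\end{Rem}

Section~\ref{sec:app} illustrates the formulas with two specializations, which are not needed later. Section~\ref{sec:kernel} proves the two identities for $c_m(x)$ and transfers them to the sums $G$. Section~\ref{sec:proof} deduces a difference equation for $F$, and from it Theorem~\ref{thm:param}.

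\section{Applications to known evaluations and identities}\label{sec:app}

\subsection{Evaluation of \texorpdfstring{$t(3,2)$}{t(3,2)}}
Take $\Bbbk=(3,2)$ in Theorem~\ref{thm:desc}. Since $\bl(3)=(1,2)$ and $\bl(2,3)=(3,2)$, we get
\[
  \ttw(3,2)=\zeta(3,2)+\zeta(2)\big(4\zeta(1,2)+2\zeta(3)\big)-\big(4\zeta(3,2)+2\zeta(5)\big)\,.
\]
Euler's evaluations $\zeta(1,2)=\zeta(3)$ and $\zeta(3,2)=\frac92\zeta(5)-2\zeta(2)\zeta(3)$ reduce this to
\[
  t(3,2)=\tfrac38\zeta(2)\zeta(3)-\tfrac{31}{64}\zeta(5)=0.2392\ldots\,.
\]

\subsection{The two-one formula in maximal height}
Let $x\to\infty$ in \eqref{eqn:conv}. On the left $c_m(x)\to(-1)^m$, and on the right only the term $i=0$ survives; the limits are justified in Section~\ref{sec:convergence}. For $\Bbbk$ of maximal height with $\bl(\Bbbk)=(\ell_1,\ldots,\ell_r)$, we recover Zhao's formula \cite{Zhao},
\[
  \zeta^\star(\Bbbk)=-\sum_{0<m_1\leq\cdots\leq m_r}\frac{2^{\#\{m_1,\ldots,m_r\}}(-1)^{m_r}}{m_1^{\ell_1}\cdots m_r^{\ell_r}}\,.
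\]
Its resemblance to Theorem~\ref{thm:conv} was noted in \cite[Remark 1.3]{CHS}. The two formulas are the values of one identity at the two ends of the half-line $x\geq-\frac12$.

\section{The binomial weight and the weighted zeta-half sums}\label{sec:kernel}

For a function $f$ on $[-\frac12,\infty)$, write $\Delta f(x)\coloneqq f(x)-f(x-1)$, where $x\geq\frac12$.

\subsection{Two identities for the weight}

\begin{Lem}\label{lem:kernel}
Fix $x\geq\frac12$. Then $c_n(x)=O(n^{-2})$ as $n\to\infty$, and for every $m\geq0$,
\begin{align}
  \Delta c_m(x)&=\frac{m^2}{x^2}\,c_m(x)\,,\label{eqn:c1}\\
  c_m(x)+2\sum_{n>m}c_n(x)&=\frac{m}{x}\,c_m(x)\,.\label{eqn:c2}
\end{align}
\end{Lem}

\begin{proof}
For $j\geq x+1$ we have $0\leq\frac{j-1-x}{j+x}\leq\frac{j-3/2}{j+1/2}$. The product of these upper bounds over $x+1\leq j\leq n$ telescopes, and is $O(n^{-2})$. Next, shifting the factors of the product gives
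\[
  c_m(x-1)=\prod_{j=1}^m\frac{j-x}{j-1+x}=\frac{m-x}{-x}\cdot\frac{m+x}{x}\,c_m(x)=\Big(1-\frac{m^2}{x^2}\Big)c_m(x)\,,
\]
which is \eqref{eqn:c1}. Finally, the relation $(n+1+x)\,c_{n+1}(x)=(n-x)\,c_n(x)$ can be written as
\[
  c_n(x)+c_{n+1}(x)=\frac{n}{x}\,c_n(x)-\frac{n+1}{x}\,c_{n+1}(x)\,.
\]
Summing over $n\geq m$ gives \eqref{eqn:c2}, since $n\,c_n(x)\to0$.
\end{proof}

\subsection{Convergence and limits}\label{sec:convergence}
Consider $G(\ell_1,\ldots,\ell_r;x)$ with $\ell_1,\ldots,\ell_{r-1}\geq1$ and $\ell_r\geq0$. The absolute values of its terms with $m_r=m$ add up to at most
\[
  2^r(1+\log m)^{r-1}\,m^{-\ell_r}\,\lvert c_m(x)\rvert\,.
\]
By Lemma~\ref{lem:kernel}, the series thus converges absolutely for $x\geq\frac12$, even when $\ell_r$ is $0$ or $1$.

For $x\geq-\frac12$, each factor of $c_m(x)$ has absolute value at most $1$, and tends to $-1$ as $x\to\infty$. So when $\ell_r\geq2$, the series converges absolutely and uniformly on $x\geq-\frac12$, and we may let $x\to\infty$ term by term. The same holds for $\zeta(\Bbbk;x)$, whose terms decrease to $0$. For non-empty $\Bbbk$ of maximal height, it follows that
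\begin{equation}\label{eqn:limits}
  \lim_{x\to\infty}F(\Bbbk;x)\ \text{ exists and is finite},\qquad \lim_{x\to\infty}\zeta(\Bbbk;x)=0\,.
\end{equation}

\subsection{Reduction rules}
Let $x\geq\frac12$, let $\bll$ be a possibly empty string of positive integers, and let $\ell\geq0$. Then
\begin{align}
  \Delta G(\bll,\ell+2;x)&=x^{-2}\,G(\bll,\ell;x)\,,\label{eqn:G1}\\
  G(\bll,\ell+1,0;x)&=x^{-1}\,G(\bll,\ell;x)\,,\label{eqn:G2}\\
  G(0;x)&=-1\,.\label{eqn:G3}
\end{align}
Rule \eqref{eqn:G1} is \eqref{eqn:c1} applied to each term. In \eqref{eqn:G2}, call the last two summation variables $m\leq n$. The variable $n$ contributes an extra factor $2$ exactly when $n>m$, so the sum over $n$ is the left side of \eqref{eqn:c2}. The factor $m$ on the right side of \eqref{eqn:c2} then lowers $\ell+1$ to $\ell$. Rule \eqref{eqn:G3} is \eqref{eqn:c2} at $m=0$, since $c_0(x)=1$.

\section{Proof of the convolution and descent formulas}\label{sec:proof}

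The reduction rules undo the recursion \eqref{eqn:bl} for the block decomposition.

\begin{Prop}\label{prop:diff}
Let $\Bbbk$ be a possibly empty index of maximal height. For $k\geq2$ and $x\geq\frac12$,
\[
  \Delta F(\Bbbk,k;x)=x^{-k}\,F(\Bbbk;x)\,,\qquad \Delta\zeta(k,\Bbbk;x)=-x^{-k}\,\zeta(\Bbbk;x)\,.
\]
\end{Prop}

\begin{proof}
For the first equation, apply \eqref{eqn:G1} once and then \eqref{eqn:G2} exactly $k-2$ times. If $\Bbbk=\varnothing$, this gives
\[
  \Delta G(\{1\}^{k-2},2;x)=x^{-2}\,G(\{1\}^{k-2},0;x)=x^{-k}\,G(0;x)=-x^{-k}\,,
\]
by \eqref{eqn:G3}. Otherwise write $\bl(\Bbbk)=(\bll,\ell)$. For $k=2$ and $k\geq3$ respectively, we get
\begin{align*}
  \Delta G(\bll,\ell+2;x)&=x^{-2}\,G(\bll,\ell;x)\,,\\
  \Delta G(\bll,\ell+1,\{1\}^{k-3},2;x)&=x^{-2}\,G(\bll,\ell+1,\{1\}^{k-3},0;x)=x^{-k}\,G(\bll,\ell;x)\,.
\end{align*}
In all three cases the left side is $-\Delta F(\Bbbk,k;x)$ by \eqref{eqn:bl}, and the right side is $-x^{-k}F(\Bbbk;x)$.

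For the second equation, replacing $x$ by $x-1$ in $\zeta(k,\Bbbk;x)$ amounts to allowing the first summation variable to be $0$. The new terms add up to $x^{-k}\zeta(\Bbbk;x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
For $\Bbbk=(k_1,\ldots,k_d)$, let $C(\Bbbk;x)$ and $D(\Bbbk;x)$ denote the left side minus the right side of \eqref{eqn:conv} and \eqref{eqn:desc} respectively. Both vanish when $d=0$, and we use induction on $d$.

Let $d\geq1$. The terms with $i=0$ do not depend on $x$. Applying Proposition~\ref{prop:diff} to all the other terms gives, for $x\geq\frac12$,
\[
  \Delta C(\Bbbk;x)=x^{-k_1}\,C(k_2,\ldots,k_d;x)=0\,,\qquad
  \Delta D(\Bbbk;x)=-x^{-k_1}\,D(k_2,\ldots,k_d;x)=0\,.
\]
So $C(\Bbbk;x)$ and $D(\Bbbk;x)$ have period $1$ on $[-\frac12,\infty)$. By \eqref{eqn:limits} they have limits as $x\to\infty$, and hence both are constant.

By \eqref{eqn:special} we have $D(\Bbbk;0)=\zeta(\Bbbk)-\zeta(\Bbbk)=0$. This proves \eqref{eqn:desc}.

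To find the other constant, let $N$ be a positive integer and sum the first equation of Proposition~\ref{prop:diff} over $x=1,\ldots,N$. Using \eqref{eqn:special} and iterating, we obtain
\[
  F(k_d,\ldots,k_1;N)=\sum_{n=1}^N\frac{F(k_d,\ldots,k_2;n)}{n^{k_1}}=\sum_{0<n_d\leq\cdots\leq n_1\leq N}\frac{1}{n_d^{k_d}\cdots n_1^{k_1}}\,.
\]
As $N\to\infty$ this tends to $\zeta^\star(k_d,\ldots,k_1)$, and by \eqref{eqn:limits} so does the right side of \eqref{eqn:conv} at $x=N$. Thus $C(\Bbbk;x)=0$, which proves \eqref{eqn:conv}.
\end{proof}

Now put $x=-\frac12$, where $\zeta(\Bbbk;x)=\ttw(\Bbbk)$ and, for non-empty $\Bbbk$, $F(\Bbbk;x)=-\zh(\bl(\Bbbk))$. Then \eqref{eqn:conv} becomes Theorem~\ref{thm:conv}, and \eqref{eqn:desc} becomes Theorem~\ref{thm:desc}. \hfill\qedsymbol

\begin{thebibliography}{99}

\bibitem{Charlton}
S.~Charlton, \emph{The alternating block decomposition of iterated integrals and cyclic insertion on multiple zeta values}, Q. J. Math. \textbf{72} (2021), 975--1028.

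\bibitem{CHS}
S.~Charlton, M.~E. Hoffman and N.~Sato, \emph{An explicit Galois descent for multiple $t$-values of maximal height}, preprint (2026), arXiv:2605.10262.

\bibitem{Glanois}
C.~Glanois, \emph{Motivic unipotent fundamental groupoid of $\mathbb{G}_m\setminus\mu_N$ and Galois descents}, J. Number Theory \textbf{160} (2016), 334--384.

\bibitem{HPT}
Kh.~Hessami Pilehrood, T.~Hessami Pilehrood and R.~Tauraso, \emph{New properties of multiple harmonic sums modulo $p$ and $p$-analogues of Leshchiner's series}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3131--3159, arXiv:1206.0407.

\bibitem{HiroseSato}
M.~Hirose and N.~Sato, \emph{Iterated beta integrals}, preprint (2026), arXiv:2603.25717.

\bibitem{Hoffman}
M.~E. Hoffman, \emph{An odd variant of multiple zeta values}, Commun. Number Theory Phys. \textbf{13} (2019), 529--567.

\bibitem{KXY}
M.~Kaneko, C.~Xu and S.~Yamamoto, \emph{A generalized regularization theorem and Kawashima's relation for multiple zeta values}, J. Algebra \textbf{580} (2021), 247--263, arXiv:2011.14338.

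\bibitem{Kawashima}
G.~Kawashima, \emph{A class of relations among multiple zeta values}, J. Number Theory \textbf{129} (2009), 755--788.

\bibitem{LZ}
E.~Linebarger and J.~Zhao, \emph{A family of multiple harmonic sum and multiple zeta star value identities}, Mathematika \textbf{61} (2015), 63--71, arXiv:1304.3927.

\bibitem{Murakami}
T.~Murakami, \emph{On Hoffman's $t$-values of maximal height and generators of multiple zeta values}, Math. Ann. \textbf{382} (2022), 421--458.

\bibitem{Seki}
S.~Seki, \emph{Connectors}, arXiv:2006.09076 (2020).

\bibitem{Yamamoto}
S.~Yamamoto, \emph{Interpolation of multiple zeta and zeta-star values}, J. Algebra \textbf{385} (2013), 102--114, arXiv:1203.1118.

\bibitem{Zhao}
J.~Zhao, \emph{Identity families of multiple harmonic sums and multiple zeta star values}, J. Math. Soc. Japan \textbf{68} (2016), 1669--1694, arXiv:1303.2227.

\end{thebibliography}

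\end{document}
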